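\documentclass[usenatbib]{mnras}
\usepackage{amsmath,amssymb}
\title[Screening without a Thin Shell]{Screening without a Thin Shell : A Rolling Chameleon-Brans-Dicke Field with a Stepped Matter Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A screened scalar that follows the minimum of its effective potential changes the conformal factor of matter by at most about $10^{-6}$ in a Hubble time, and its range is at most about a megaparsec. We show that a rolling Chameleon-Brans-Dicke field can avoid both limits. We start from any model whose conformal factor decreases as the field rolls, and replace that factor by a fine staircase. We prove that the expansion history and the long-wavelength linear perturbations, including the fifth force, change only at the order of the step length. For a weakly gravitating system of any shape in a rolling ambient field, we prove that the scalar decouples exactly for all but an arbitrarily small fraction of the time, provided the steps exceed an explicit length. For every $\omega_{BD}\geq0$, a Jordan frame interaction below $0.05$ per cent hides the field in a smooth model of the Solar System and the Galaxy. We also prove that no coupling can do the same when the conformal factor increases. Cosmological, stellar-history and neutron star bounds are not removed.
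\end{abstract}

\section{Introduction}

A light scalar field is among the simplest dynamical explanations of the late-time acceleration of the universe. In Brans-Dicke (BD) theory \citep{bd} such a field also sets the strength of gravity, which exposes it to local tests. The Cassini experiment requires $\omega_{BD}\gtrsim4\times10^4$ \citep{cassini}, and lunar laser ranging gives $\dot G/G=(-5.0\pm9.6)\times10^{-15}\,{\rm yr}^{-1}$ \citep{llr}.

The chameleon mechanism \citep{kw} avoids these bounds by making the field heavy in dense matter. \citet{cds}, hereafter CDS, applied it to a BD field that has a potential and a direct interaction $f(\phi)L_m$ with matter. They derived thin-shell conditions for this Chameleon-Brans-Dicke (CBD) theory. They proposed that the same field can drive the acceleration, with a relaxed bound on $\omega_{BD}$.

The obstacle to this proposal is the no-go theorem of \citet{whk}, hereafter WHK; see also \citet{bdl}. Suppose that the field has a gravitational-strength coupling and follows a unique minimum of its effective potential, which moves monotonically with the density. If the Sun or the Milky Way is screened, the conformal factor $A$ of matter obeys $|\Delta\ln A|\lesssim10^{-6}$ over a Hubble time, and the Compton wavelength is at most about a megaparsec. WHK left open whether a field that rolls over a large distance, instead of following a minimum, can be screened.

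Recent work meets the same obstacle. \citet{brax25} finds that single-field screening leaves almost no variation in the equation of state. \citet{gfw} describe the difficulty of screening the non-minimally coupled models that fit current data. \citet{adam} and \citet{argudo} pass the local tests by tuning the field to lie near a zero of its coupling today. Other approaches add fields \citep{multi} or derivative interactions, and the latter need not hide the drift of $G$ \citep{bde}.

We show that one canonical field with a smooth potential can roll over a Planckian distance and still be screened. We choose $f$ so that $A$ is a descending staircase, made of long plateaux and short ramps. The cosmological equations can be written without derivatives of $A$, so they hardly distinguish the staircase from a smooth slope. Local forces are proportional to the derivative, which vanishes on a plateau. The main task is to prove that dense matter neither holds the field on a ramp nor throws it onto the next one.

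Several ingredients have precedents. Decoupling at a stationary point of $A$ is due to \citet{dn} and \citet{dp}. On each plateau our interaction is $f\propto\sqrt\phi$, the decoupling case of \citet{mh}. Rapid oscillations of $G$ were studied by \citet{as}, and a single sudden transition by \citet{mp}. Using the scalar as a clock is standard in the effective theory of dark energy \citep{gpv}. To our knowledge the staircase mechanism and the three theorems below are new.

Section 2 defines the model. Section 3 proves the screening theorem, and Section 4 applies it to local tests. Section 5 treats the cosmology and Section 6 concludes. Two longer calculations are given in the Appendices.

\section{Basic Setup : The Action and the Stepped Coupling}

The CBD action is
\begin{multline}
S=\frac1{16\pi}\int d^4x\sqrt{-\bar g}\,\Big[\phi\bar R-\frac{\omega_{BD}}{\phi}(\bar\nabla\phi)^2-V(\phi)\\
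+16\pi f(\phi)L_m\Big],
\end{multline}
with $\omega_{BD}>-3/2$. Like CDS we take pressureless matter with $L_m=-\rho_m$. We implement this with a conserved particle number, so that each particle contributes its mass times $-\int f\,d\bar s$.

We set $8\pi G=c=1$ and pass to the Einstein frame through
\begin{equation}
g_{\mu\nu}=G\phi\,\bar g_{\mu\nu},\quad G\phi=e^{2\beta\chi},\quad\beta=(4\omega_{BD}+6)^{-1/2}.
\end{equation}
The field $\chi$ is canonical, with potential $U=V/(16\pi G^2\phi^2)$. The particle action contains $f\,d\bar s=A\,ds$, where
\begin{equation}\label{Adef}
A(\chi)=f\,e^{-\beta\chi}.
\end{equation}
This coupling differs from the Einstein frame expression of CDS. With $\rho$ the conserved rest-mass density, the scalar obeys
\begin{equation}\label{KG}
\Box\chi=U_{,\chi}+\rho A_{,\chi}.
\end{equation}

Matter follows geodesics of $\tilde g_{\mu\nu}=f^2\bar g_{\mu\nu}=A^2g_{\mu\nu}$, which we take to be the metric measured by rods and clocks. The theory therefore has the form studied by WHK. The non-conservation of matter in the frame $\bar g_{\mu\nu}$, to which CDS appeal, does not by itself avoid their theorem.

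Let $A_r(\chi)>0$ be a smooth decreasing function, which we call the reference coupling. Ordinary BD theory is the case $A_r=e^{-\beta\chi}$. Choose a step length $\delta$, a ramp width $w<\delta$ and a rounding parameter $0<\lambda\leq1/30$. Let $j\geq0$ be a smooth even function of unit integral, supported in $[-\frac12,\frac12]$ and equal to its maximum on $[-\frac12+\lambda,\frac12-\lambda]$. For $n\delta\leq\chi\leq(n+1)\delta$ we define
\begin{equation}\label{stair}
A(\chi)=A_r(n\delta)-d_n\int_{-\infty}^{[\chi-(n+1/2)\delta]/w}j(x)\,dx ,
\end{equation}
where $d_n=A_r(n\delta)-A_r(n\delta+\delta)$ is the height of the step. Eq.~(\ref{Adef}) then fixes $f$, while $V$ and $\omega_{BD}$ are unchanged. For the BD reference, $f$ is periodic in $\ln\phi$ and $|\ln f|\leq\beta\delta$.

The function $p=-A_{,\chi}\geq0$ vanishes outside the ramps $[\chi_n,\chi_n+w]$, where $\chi_n=(n+\frac12)\delta-\frac w2$. We write its maximum on the $n$th ramp as $h_n/w$. Then
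\begin{equation}\label{hd}
d_n\leq h_n\leq\frac{d_n}{1-2\lambda}\leq\frac{15}{14}d_n .
\end{equation}
We drop the index $n$ on $d_n$ and $h_n$ when only one step is involved.

\section{The Rolling Brans-Dicke Scalar near Dense Matter}

Consider a system inside a ball $B$ of radius $R$. Its density $\sigma(t,\mathbf x)\geq0$ is bounded and uniformly continuous, and vanishes outside $B$. The system may have any shape and its parts may move. As in thin-shell calculations, we prescribe the density and neglect spacetime curvature within the system.

We write $\chi=\chi_a+u$, where $u$ is the retarded field of $\sigma$. The ambient field $\chi_a$ contains everything else: the cosmological roll, the effect of $U$, and the fields of distant matter. By Eq.~(\ref{KG}) and Kirchhoff's formula,
\begin{equation}\label{ret}
u(t,\mathbf x)=\int_0^{t-t_0}r\,\big\langle[\sigma\,p(\chi_a+u)](t-r,\mathbf x+r\mathbf n)\big\rangle\,dr .
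\end{equation}
The brackets denote the average over unit vectors $\mathbf n$. At the initial time $t_0$ the field lies on one plateau throughout $B$. Since $p$ is Lipschitz, Eq.~(\ref{ret}) has a unique solution for given $\chi_a$. We do not linearize it.

We make three assumptions for each period $\chi_n\leq\chi_a\leq\chi_{n+1}$. They involve a speed $v>0$, which may depend on $n$, and the quantities
\begin{equation}
\tau=w/v,\qquad K(t,\mathbf x)=\sigma h/v^2 .
\end{equation}
\begin{itemize}
\item[(H1)] The ambient field rolls: $v\leq\partial_t\chi_a\pm|\nabla\chi_a|\leq\frac54v$ in $B$.
\item[(H2)] The ramp is short: if $K\geq9$ at an event $X$, then $\sigma(X')\geq\frac45\sigma(X)$ at every event $X'$ within $\tau$ of $X$ in both time and space.
\item[(H3)] Its corners are sharp: $\lambda^2K\leq1/100$ everywhere.
\end{itemize}
(H1) is the cosmological boundary condition, and we return to it in Section 5. For any given density, (H2) and (H3) hold once $w$ and $\lambda$ are small enough.

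We call the set of events in $B$ with $\chi_n\leq\chi_a\leq\chi_n+w$ the $n$th \emph{layer}. We define the compactness $\mathcal C$ of the system by
\begin{equation}\label{comp}
\mathcal C^{1/2}=\sup_X\big\langle\max\,r\sigma^{1/2}\big\rangle .
\end{equation}
The average is over the past light rays from an event $X$ in $B$. The maximum is over the part of each ray inside the layer, and is zero if the ray misses the layer. Section 4.1 shows that $\mathcal C$ is a modest multiple of the Newtonian potential for ordinary bodies.

\medskip\noindent\textbf{Theorem 1.} \emph{Suppose that (H1)--(H3) hold in each period, together with}
\begin{equation}\label{cond}
w+\tfrac52vR+\tfrac72\sqrt{d\,\mathcal C}<\delta .
\end{equation}
\emph{Then at every event in $B$ outside the layers, $\chi$ lies on the same plateau as $\chi_a$. In particular $A(\chi)=A(\chi_a)$ and $A_{,\chi}(\chi)=0$ there. A world line in $B$ spends at most a fraction $5w/(4\delta)$ of each period inside the layer.}
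\medskip

Condition (\ref{cond}) does not become harder to satisfy as $w\to0$, although the slope of the ramp diverges. The exceptional fraction can therefore be made arbitrarily small.

The proof has four steps. In the first three we keep only the $n$th ramp in Eq.~(\ref{ret}), and call the resulting solution $u_n$. We put $s=(\chi_a-\chi_n)/w$, so that the layer is $0\leq s\leq1$. By (H1), along a past light ray
\begin{equation}\label{ray}
1\leq-\tau\,ds/dr\leq5/4 .
\end{equation}

\begin{enumerate}
\item \emph{The source is confined to the layer.} The region $s\leq0$ contains its own causal past in $B$, and $u_n=0$ solves the equation there. By uniqueness, $u_n=0$ for $s\leq0$. The integrand in Eq.~(\ref{ret}) is non-negative, so $u_n\geq0$. Hence $\chi$ has passed the ramp wherever $s>1$.

A light ray stays in $B$ for a time at most $2R$. By Eq.~(\ref{ray}), $u_n$ therefore vanishes in $B$ outside the strip
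\begin{equation}\label{strip}
0\leq\chi_a-\chi_n\leq w+\tfrac52vR .
\end{equation}

\item \emph{Dense matter leaves the ramp early.} We claim that
\begin{equation}\label{dwell}
\sigma p(\chi)=0\quad\text{wherever}\quad s>3K^{-1/2}.
\end{equation}
For $K\leq9$ this follows from the first step. Fix an event $X$ in the layer with $K>9$, and let $\sigma$, $K$ and $s$ denote the values at $X$.

Every event $X'$ of the layer in the causal past of $X$ lies within $\tau$ of it. Applying (H2) in both directions gives $\frac45\sigma\leq\sigma(X')\leq\frac54\sigma$. Write $s'=s(X')$. Using $p\leq h/w$ and $r\leq\tau s'$ in Eq.~(\ref{ret}), we obtain
\begin{equation}
0\leq u_n(X')/w\leq\tfrac58Ks'^2 .
\end{equation}
For $\frac1{10}K^{-1/2}\leq s'\leq K^{-1/2}$, this and (H3) give
\begin{equation}
\lambda\leq\frac{\chi(X')-\chi_n}{w}\leq\frac13+\frac58<1-\lambda .
\end{equation}
At these events the field is on the straight part of the ramp, so the source is at least $\frac45\sigma h/w$.

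Now suppose that $s>3K^{-1/2}$, and keep only these events in Eq.~(\ref{ret}) for $u_n(X)$. Eq.~(\ref{ray}) gives $r\geq\frac45\tau(s-s')$ and $dr\geq\frac45\tau|ds'|$. With $z=K^{1/2}s'$ we find
\begin{equation}
\frac{u_n(X)}{w}\geq\Big(\frac45\Big)^3\int_{1/10}^1(3-z)\,dz=0.512\times2.205>1 .
\end{equation}
So $\chi(X)$ has passed the ramp, which proves Eq.~(\ref{dwell}).

\item \emph{The overshoot is bounded independently of $w$.} A past light ray crosses the layer in an interval of $r$ of length at most $\tau$. Let $K_1$ be the largest value of $K$ on that interval. There we have
\begin{equation}
r\sigma p\leq\frac{\sqrt{hK_1}}{\tau}\,\max\,r\sigma^{1/2}.
\end{equation}
If $K_1>9$, then $K\geq\frac45K_1$ on the whole interval by (H2). Eq.~(\ref{dwell}) then confines the source to a length at most $3\tau(\frac45K_1)^{-1/2}$. If $K_1\leq9$, this length exceeds $\tau$ and the same bound holds trivially. Integrating over $r$, averaging over rays and using Eq.~(\ref{hd}), we get
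\begin{equation}\label{over}
0\leq u_n\leq3\sqrt{\tfrac54h\,\mathcal C}\leq\tfrac72\sqrt{d\,\mathcal C}.
\end{equation}

\item \emph{The steps do not interfere.} By Eqs.~(\ref{cond}) and (\ref{over}), the strips (\ref{strip}) are disjoint. On the $n$th strip both $\chi_a$ and $\chi_a+u_n$ lie in $[\chi_n,\chi_{n+1})$, so no other ramp contributes there. Hence $u=\sum_nu_n$ solves the full Eq.~(\ref{ret}) in $B$, and it is the only solution.

Outside the strips $\chi=\chi_a$. Inside a strip but outside its layer, $\chi_n+w<\chi_a\leq\chi<\chi_{n+1}$. Finally, by (H1), a world line crosses the layer in a time at most $w/v$ and the period in a time at least $4\delta/(5v)$. This completes the proof.
\end{enumerate}

Eq.~(\ref{dwell}) supplies the analogue of the thin-shell factor. The energy $\sigma d$ released on a ramp speeds up the field. Dense matter therefore acts as a source for at most a fraction $3K^{-1/2}$ of the time $\tau$.

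\section{Constraints from Fifth Force and Solar System Tests}

\subsection{Compactness of the Sun and the Galaxy}

Suppose that $\sigma\leq\sum_ic_i/|\mathbf x-\mathbf x_i|^2$ in the layer. Consider a ray that leaves $X$ at an angle $\vartheta$ to the direction of $\mathbf x_i$. After a length $r$ its distance from $\mathbf x_i$ is at least $r\sin\vartheta$. Since $\langle1/\sin\vartheta\rangle=\pi/2$,
\begin{equation}
\mathcal C\leq\frac{\pi^2}{4}\Big(\sum_i\sqrt{c_i}\Big)^2 .
\end{equation}
A uniform sphere has $c_i=6GM_i/R_i$, and an isothermal halo with circular speed $v_c$ has $c_i=2v_c^2$.

In the Sun, $\rho r^2$ peaks near $0.2R_\odot$, where $\rho\simeq35\,{\rm g\,cm^{-3}}$. This gives $\sqrt{c_\odot}\simeq3.6\times10^{-3}$. A smooth Galaxy with $v_c=220\,{\rm km\,s^{-1}}$ adds less than $1.1\times10^{-3}$ to the sum, and the planets add about $10^{-3}$. For this model of our surroundings, $\mathcal C<9\times10^{-5}$.

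\subsection{Fifth Force, Free Fall and the Drift of $G$}

Outside the layers, $\tilde g_{\mu\nu}$ is locally a constant multiple of $g_{\mu\nu}$. The field equations there are those of general relativity with a minimally coupled scalar. There is no fifth force on any body, so the Earth and the Moon fall alike. The post-Newtonian parameters take their Einstein values. The measured gravitational constant is proportional to $A^2$ and does not drift.

The layers do not hide a large impulse. The system's own field exerts on a body of density $\sigma_b$, at rest, the force
\begin{equation}
-\int\sigma_b\nabla[A(\chi)-A(\chi_a)]\,d^3x=\int[A(\chi)-A(\chi_a)]\nabla\sigma_b\,d^3x .
\end{equation}
The bracket is at most $d$ in size, and at each point it is non-zero for a time at most $\tau$. The impulse per step is thus at most $d\,\tau\int|\nabla\sigma_b|\,d^3x$, which tends to zero with $w$. The remaining impulse, due to $\nabla A(\chi_a)$, is the fifth force of distant structure.

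\subsection{The Brans-Dicke Parameter}

Take the BD reference and normalize $A=1$ on the present plateau, so that $d\leq\beta\delta$. Condition (\ref{cond}) then holds if
\begin{equation}\label{omega}
\delta\geq\frac{25\,\mathcal C}{\sqrt{4\omega_{BD}+6}},\qquad w+\tfrac52vR<0.3\,\delta .
\end{equation}
The Solar System thus bounds the step length instead of $\omega_{BD}$.

For $v\leq H_0$ and $R\leq400$ kpc, the choice $\delta=10^{-3}$, $w\leq10^{-5}$ satisfies Eq.~(\ref{omega}) for every $\omega_{BD}\geq0$. The interaction needed is
\begin{equation}
|\ln f|\leq4.1\times10^{-4}.
\end{equation}
For $v=H_0$ a step occurs every 14 Myr and lowers $G$ by less than $0.1$ per cent. Only about four in a million fifty-year observing windows contain a step, so the present epoch need not be special.

The ramps must, however, be very sharp. (H2) requires $\tau$ to be shorter than the light-crossing time of a density scale height. For $\tau=10\,\mu$s one has $w/\delta\simeq2\times10^{-20}$. For $\omega_{BD}=0$, (H3) at the centre of the Sun requires $\lambda$ slightly below $10^{-15}$.

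\subsection{The Direction of the Roll}

Theorem 1 assumes that $A$ decreases with time. The opposite case fails for every choice of $f$, stepped or not.

Take $\chi_a=vt$ and a smooth static body of mass $M$ inside $B$. Let $\Phi_s=GM/R$, and let $\Phi_m$ be the greatest depth of its Newtonian potential. Its scalar charge is $Q=-4\pi R\bar u$, where $\bar u$ is the mean of $u$ on the surface of $B$. A linear coupling $A=1+\alpha\chi$ gives the unscreened value $Q=\alpha M$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $A$ be any smooth function with $|A-1-\alpha\chi|\leq\xi$, where $\alpha>0$ and}
\begin{equation}\label{xi}
\xi\geq4\alpha^2\Phi_m+\frac{4v^2R^2}{3\Phi_s}.
\end{equation}
\emph{Suppose that a smooth retarded solution has $\sigma A_{,\chi}=0$ throughout $[t_1-2R,t_1]$. Then $Q>\alpha M/2$ during at least a fraction}
\begin{equation}\label{frac}
\frac{\alpha}{10}\sqrt{\frac{\Phi_s}{\xi}}
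\end{equation}
\emph{of the following time interval of length $24\xi/(\alpha v)$.}
\medskip

The proof is in Appendix A. Eq.~(\ref{xi}) can always be met by enlarging $\xi$. For the Sun with $\alpha=0.4$ and $\xi=4\times10^{-4}$, the fraction (\ref{frac}) is about $3\times10^{-3}$. With the descending staircase above, Eq.~(\ref{strip}) shows that the isolated Sun has a non-zero charge for only about $10^{-14}$ of the time.

The difference comes from energy conservation. A body that loses mass can radiate the difference at once. A body that gains mass must draw it slowly from the ambient field, through its charge.

\section{Late-time Cosmology with a Stepped Coupling}

\subsection{Background and Linear Perturbations}

Take a flat universe with Einstein frame scale factor $a$. A prime denotes a derivative with respect to conformal time $\eta$. In this section $\mathcal H=a'/a$, $v=\chi'$ and $m=\rho_0A/a$, where $\rho=\rho_0/a^3$. When $v>0$ we can use $\chi$ as the time variable. The Friedmann equations become
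\begin{equation}\label{bg}
\begin{gathered}
v^2=6\mathcal H^2-2a^2U-2m,\qquad\frac{d\eta}{d\chi}=\frac1v,\\
\frac{da}{d\chi}=\frac{a\mathcal H}{v},\qquad\frac{d\mathcal H}{d\chi}=\frac{2\mathcal H^2-v^2-m}{2v}.
\end{gathered}
\end{equation}
They contain no derivative of $A$. Differentiating the first one recovers the scalar equation,
\begin{equation}\label{bgKG}
v'+2\mathcal Hv+a^2U_{,\chi}+\alpha m=0,\qquad\alpha=A_{,\chi}/A .
\end{equation}

The perturbations have the same property. We use the Newtonian gauge, with potential $\Psi$, number density contrast $\Delta$, velocity $\nabla\theta$ and field perturbation $v\zeta$. For wavenumber $k$, the matter equations and the Einstein constraints are
\begin{align}
&\Delta'=k^2\theta+3\Psi',\\
&\theta'+(\mathcal H+\alpha v)\theta=-\Psi-\alpha v\zeta,\\
&2(\Psi'+\mathcal H\Psi)=v^2\zeta-m\theta,\\
&2k^2\Psi+6\mathcal H(\Psi'+\mathcal H\Psi)=-v^2(\zeta'-2\mathcal H\zeta-\Psi)-m\Delta .
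\end{align}
In the last line, Eq.~(\ref{bgKG}) has cancelled the terms in $U_{,\chi}$ and $\alpha$. Define
\begin{equation}
\begin{gathered}
D=\Delta-3\Psi,\quad\Theta=k^2\theta,\quad\Pi=k^2\zeta,\\
Z=ak^2\Psi,\quad\Gamma=A(\Theta+\Pi).
\end{gathered}
\end{equation}
With $\Theta=\Gamma/A-\Pi$, the equations form the closed system
\begin{equation}\label{pert}
\begin{aligned}
D'&=\Theta,& 2Z'&=av^2\Pi-\rho_0A\Theta,\\
\Gamma'&=-\mathcal H\Gamma+AN,\quad& \Pi'&=-\mathcal H\Pi+Z/a+N,
\end{aligned}
\end{equation}
where
\begin{equation}\label{N}
N=-\frac{k^2(2Z+\rho_0AD)}{av^2}-\frac{3m}{v^2}\Big(\frac Za-\mathcal H\Theta\Big).
\end{equation}
Again no derivative of $A$ appears.

Let the subscript $r$ mark a solution with the reference coupling. We compare perturbations of the two models through the vector $y$ with components
\begin{equation}
\begin{aligned}
y_1&=D,& y_3&=\Pi+\frac{\rho_0A_{r,\chi}}{a_rv_r}D,\\
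y_2&=\frac{\Gamma}{A_r}-\Pi,\quad& y_4&=-\frac{k(2Z+\rho_0A_rD)}{a_rv_r^2}.
\end{aligned}
\end{equation}
Here $y_1$ and $y_2$ describe the density and velocity of matter. The components $y_3$ and $y_4$ describe the departure of the scalar from its quasi-static value. We measure $k$ in units of $H_0$.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $U$ be smooth, and let a reference solution have $v_r>0$ on $0\leq\chi\leq\chi_f$. There are constants $C$ and $\delta_0$, depending only on the reference model and this solution, such that the following hold for all $\delta\leq\delta_0$ and all $w$ and $\lambda$.}

\emph{(a) The stepped model with the same initial $a$, $\mathcal H$ and $\eta$ has a solution on the same field interval. Its $a$, $\mathcal H$, $v$, $\eta$ and $A$ differ from the reference values by at most $C\delta$.}

\emph{(b) For $1\leq k\leq\pi\min v_r/\delta$, perturbations of the two models with the same initial $y$ satisfy}
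\begin{equation}
|y(\chi)-y_r(\chi)|\leq Ck\delta\,|y(0)| .
\end{equation}

To prove (a), note that $|A-A_r|\leq\delta\max|A_{r,\chi}|$. Near the reference trajectory $v$ is bounded away from zero. The right-hand sides of Eq.~(\ref{bg}) are therefore Lipschitz in $(a,\mathcal H,A)$ there. Gr\"onwall's inequality gives the $O(\delta)$ bound, which for small $\delta$ keeps the solution in that neighbourhood. Part (b) needs more care because of the factor $k^2$ in Eq.~(\ref{N}), and is proved in Appendix B.

Redshifts are ratios of $\tilde a=Aa$, and comoving distances are differences of $\eta$. Both are reproduced to $O(\delta)$. Well inside the horizon the reference model obeys the standard quasi-static growth law \citep{amendola}
\begin{equation}\label{growth}
\Delta''+(\mathcal H_r+\alpha_rv_r)\Delta'=\tfrac12m_r(1+2\alpha_r^2)\Delta .
\end{equation}
By (b), the stepped model has the same growth at wavelengths much longer than $\delta/v$. For $\delta=10^{-3}$ and $v=H_0$ that length is about 4 Mpc. With the BD reference, large-scale structure thus feels a fifth force of relative strength $2\beta^2=1/(2\omega_{BD}+3)$, with no Yukawa cut-off inside the horizon.

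There is a simple picture of why the force survives only at large distances. Matter emits the scalar during one step and can respond to it again only during a later one. By then the wave has travelled a distance of at least $\delta/v$.

Theorem 3 also supports (H1). Over one period $v$ changes by a factor $1+O(\delta)$. The ratio of the spatial gradient of $\chi$ to its time derivative is $|\Pi|/k$, which is small for small perturbations, uniformly in $w$.

\subsection{Two Accelerating Models}

\emph{Acceleration by the potential.} Take the BD reference with $\omega_{BD}\geq0$ and $V\propto\phi^2$, so that $U$ is constant. In units of the initial Hubble rate, choose $U=3/2$ and $a=\mathcal H=v=m=1$ at $\chi=0$.

Let $H=\mathcal H/a$, $\dot\chi=v/a$ and $\rho_E=m/a^2$. The acceleration is proportional to $U-\dot\chi^2-\rho_E/2$, which vanishes initially. Its time derivative is $6H\dot\chi^2+\frac32\rho_E(H-\beta\dot\chi)$. This is positive, because $\dot\chi\leq\sqrt6H$ and $\beta\leq1/\sqrt6$. The reference solution therefore passes from deceleration to acceleration.

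Eq.~(\ref{bgKG}) gives $(a^2v)'\geq0$, so $v\geq a^{-2}$. Also $\mathcal H\leq a$, since $H$ decreases. Hence $da/d\chi\leq a^4$, and
\begin{equation}
\chi\geq\tfrac13(1-a^{-3}).
\end{equation}
This bound holds for the stepped coupling as well. For $\omega_{BD}=0$ and $\delta=10^{-3}$, it shows that $\ln A$ falls by more than $0.1$ while $a$ grows by a factor $1.6$. That exceeds the WHK limit by five orders of magnitude, with the coupling that Section 4.3 showed to be screened.

\emph{Self-acceleration.} WHK use this term for acceleration of $\tilde a$ without acceleration of $a$. We build a reference model of this kind by reconstruction, in the manner of \citet{efp} and \citet{ll}.

Set $H_0=1$ and $\rho_0=0.9$. Let $\tilde a$ follow flat $\Lambda$CDM, so that $\tilde{\mathcal H}^2=0.3/\tilde a+0.7\tilde a^2$. The range $0.59\leq\tilde a\leq1$ covers the accelerating era up to today, and on it $0.86<\tilde{\mathcal H}\leq1$. Choose the unaccelerated Einstein frame expansion $\mathcal H=1.05$, with $a=1$ today, and put $A_r=\tilde a/a$. Then
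\begin{equation}
-\frac14<\frac{d\ln A_r}{d\ln\tilde a}=1-\frac{1.05}{\tilde{\mathcal H}}\leq-0.05 .
\end{equation}
It follows that $m=0.9A_r^2/\tilde a\leq0.9\,\tilde a^{-3/2}<2$. Eq.~(\ref{bg}) is solved by
\begin{equation}
v^2=2\mathcal H^2-m>0,\qquad a^2U=2\mathcal H^2-m/2 .
\end{equation}
This defines a smooth $U(\chi)$ and a decreasing $A_r(\chi)$. It is a CBD model for any $\omega_{BD}$, through Eq.~(\ref{Adef}).

The smooth model has $d\ln A_r^2/dt=-0.1H_0$ and $|\alpha_r|\simeq0.04$ today, so local tests exclude it. Theorem 1 applies to its stepped version. By Theorem 3, that version keeps the $\Lambda$CDM distances and the vanishing Einstein frame acceleration up to $O(\delta)$.

\section{Conclusion}

A small Jordan frame interaction can hide a rolling BD field from Solar System tests while preserving its cosmology. This supplies a mechanism for the proposal of CDS. It also addresses the question left open by WHK: a large field excursion is compatible with a screened Sun and Galaxy when the conformal factor decreases. Neither the limit on $\Delta\ln A$ nor the megaparsec limit on the range then holds. When the conformal factor of a light field increases, Theorem 2 shows that no choice of $f$ gives comparable screening.

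The results have definite limits.
\begin{itemize}
\item Theorem 1 treats smooth matter in flat space and takes (H1) as a boundary condition. Theorem 3 is linear in the perturbations. We have not computed the back-reaction of collapsed objects, or of the waves they emit, on the ambient field.
\item The cumulative change of $G$ is not hidden. Cosmological data, stellar evolution and the long-term history of orbits still constrain the reference model. Our two examples are existence proofs and have not been fitted to data.
\item Neutron stars have $\mathcal C\gtrsim1$ and violate Eq.~(\ref{cond}) unless the steps are long. We make no claim about pulsar bounds, which may be the strongest test.
\item The theory is classical. We have not explained the origin or the radiative stability of such sharp ramps.
\end{itemize}
Within these limits, the Cassini and laser ranging measurements do not determine the coupling that governs the growth of large-scale structure, even for a single canonical scalar.

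\appendix
\section{An Increasing Conformal Factor}

We prove Theorem 2. By Huygens' principle, sources earlier than $t_1$ do not affect $B$ after $t_1$. We may therefore take $u=\partial_tu=0$ everywhere at $t_1$. Define
\begin{equation}
\begin{gathered}
E=\frac12\int\big[(\partial_tu)^2+|\nabla u|^2\big]d^3x,\\
I=\int_B\partial_tu\,d^3x+4\pi R^2\bar u .
\end{gathered}
\end{equation}
The wave equation $\partial_t^2u-\nabla^2u=-\sigma A_{,\chi}$ gives
\begin{equation}
\frac{d}{dt}\Big(E+\int\sigma A\,d^3x\Big)=v\int\sigma A_{,\chi}\,d^3x .
\end{equation}
Outside $B$ the spherical mean of $u$ is an outgoing wave, so $(\partial_t+\partial_r+1/R)\bar u=0$ at $r=R$. Integrating the wave equation over $B$ then gives $\int\sigma A_{,\chi}\,d^3x=Q-dI/dt$. Consequently the quantity
\begin{multline}
Y=E+\int\sigma A\,d^3x+vI-M(1+\alpha vt_1)\\
+2M\xi-\tfrac12\alpha Mv(t-t_1)
\end{multline}
satisfies
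\begin{equation}\label{Ydot}
dY/dt=v(Q-\alpha M/2),\qquad Y(t_1)\leq3M\xi .
\end{equation}

The Cauchy-Schwarz inequality gives three bounds,
\begin{equation}
\begin{gathered}
Q^2\leq8\pi RE,\qquad I^2\leq\tfrac{32\pi}{3}R^3E,\\
\Big(\int\sigma u\,d^3x\Big)^2\leq4M\Phi_mE .
\end{gathered}
\end{equation}
The first follows from $\bar u=-\int_R^\infty\langle\partial_ru\rangle\,dr$, which gives $Q^2\leq4\pi R\int|\nabla u|^2d^3x$. The second follows from this and the definition of $I$. For the third, write $\sigma=-2\nabla^2\Phi$ with $0\leq\Phi\leq\Phi_m$, integrate by parts, and use $\int|2\nabla\Phi|^2d^3x=2\int\sigma\Phi\,d^3x$. The last two bounds imply
\begin{equation}
\begin{gathered}
v|I|\leq\frac E4+\frac{4v^2R^2}{3\Phi_s}M,\\
\alpha\Big|\int\sigma u\,d^3x\Big|\leq\frac E4+4\alpha^2\Phi_mM .
\end{gathered}
\end{equation}
Together with $A\geq1+\alpha(vt+u)-\xi$ and Eq.~(\ref{xi}), they give
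\begin{equation}\label{Ylow}
Y\geq\tfrac12E+\tfrac12\alpha Mv(t-t_1).
\end{equation}

In particular $Q^2\leq16\pi RY$. By Eq.~(\ref{Ydot}), $\sqrt Y$ can grow only while $Q>\alpha M/2$, and then at a rate at most $2v\sqrt{\pi R}$. At $t-t_1=24\xi/(\alpha v)$, Eq.~(\ref{Ylow}) gives $Y\geq12M\xi$, so $\sqrt Y$ has grown by at least $\sqrt{3M\xi}$.

Since $M=8\pi R\Phi_s$, the time spent with $Q>\alpha M/2$ is at least $\sqrt{6\Phi_s\xi}/v$. This is a fraction $\alpha\sqrt{\Phi_s/(96\xi)}$ of the interval, which exceeds the value in Eq.~(\ref{frac}).

\section{Comparison of the Linear Perturbations}

We prove Theorem 3(b). All $O(\cdot)$ bounds are uniform in $k$, $\delta$, $w$ and $\lambda$. By hypothesis $k\delta=O(1)$. Put
\begin{equation}
b=A-A_r,\qquad\Omega=\frac k{v_r},\qquad q=\frac{\rho_0}{a_rv_r^3}.
\end{equation}
Since $k\geq1$, the variables $D$, $\Pi$, $\Gamma$ and $Z$ are $O(|y|)$, and $\Theta=y_2+O(\delta)|y|$. Part (a) and Eqs.~(\ref{pert}) and (\ref{N}) give
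\begin{equation}
\frac Nv=\Omega y_4-k^2bqy_1-\frac{3m_r}{v_r^3}\Big(\frac Z{a_r}-\mathcal H_ry_2\Big)+O(k\delta)|y|
\end{equation}
and
\begin{align}
\frac{d}{d\chi}(2Z+\rho_0A_rD)&=av\Pi+\rho_0A_{r,\chi}D-\frac{\rho_0b\Theta}{v}\nonumber\\
&=a_rv_ry_3+O(\delta)|y| .
\end{align}
In $dy_2/d\chi$ the function $N$ occurs only as $bN/(A_rv)$, which is $O(k\delta)|y|$. With $e_i$ the coordinate vectors, we therefore have
\begin{align}
\frac{dy}{d\chi}&=\mathcal My-k^2bq\,y_1e_3+O(k\delta)|y|,\label{yeq}\\
\mathcal My&=\Omega(y_4e_3-y_3e_4)+\mathcal M_0y .
\end{align}
The matrix $\mathcal M_0$ contains only reference quantities and is bounded uniformly in $k\geq1$. The reference perturbation obeys $dy_r/d\chi=\mathcal My_r$ exactly. The term in $\Omega$ is antisymmetric, so the propagator of $\mathcal M$ is bounded uniformly in $k$.

It remains to remove the term in $k^2b$. From Eq.~(\ref{stair}),
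\begin{equation}
b=\delta\,A_{r,\chi}\,S_0(\chi/\delta)+O(\delta^2).
\end{equation}
Here $S_0$ has period one and $|S_0|\leq1$, and its mean is zero because $j$ is even. Let $\hat S_l$ be its Fourier coefficients. For $0\leq\kappa\leq\pi$ define
\begin{equation}
S(x,\kappa)=\sum_{l\neq0}\frac{\hat S_l\,e^{2\pi ilx}}{\kappa^2-4\pi^2l^2},
\end{equation}
so that $\partial_x^2S+\kappa^2S=S_0$. Since $\sum|\hat S_l|^2\leq1$, the functions $S$ and $\partial_xS$ are uniformly bounded, and so are their first two $\kappa$ derivatives.

The hypothesis on $k$ gives $\Omega\delta\leq\pi$. The function $F=\delta^3A_{r,\chi}\,S(\chi/\delta,\Omega\delta)$ therefore satisfies
\begin{equation}\label{F}
\begin{gathered}
F=O(\delta^3),\qquad F_{,\chi}=O(\delta^2),\\
F_{,\chi\chi}+\Omega^2F=b+O(\delta^2).
\end{gathered}
\end{equation}
Now set
\begin{equation}
\hat y=y+k^2q\,y_1\,(F_{,\chi}e_3-\Omega Fe_4).
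\end{equation}
Then $\hat y_1=y_1$ and $\hat y-y=O(k^2\delta^2)|y_1|$, so $|\hat y|$ and $|y|$ are comparable. Since $dy_1/d\chi=O(|y|)$, Eq.~(\ref{yeq}) becomes
\begin{equation}
\frac{d\hat y}{d\chi}=\mathcal M\hat y+k^2q\,y_1(F_{,\chi\chi}+\Omega^2F-b)e_3+O(k\delta)|\hat y| .
\end{equation}
By Eq.~(\ref{F}), the middle term is $O(k^2\delta^2)|\hat y|$. Duhamel's formula and Gr\"onwall's inequality now give $|\hat y-y_r|=O(k\delta)|y(0)|$. The same bound follows for $|y-y_r|$.

\end{document}
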